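# Optimal switching of intermittent confining potentials: a non-perturbative theory of the phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trap that is switched on and off at random is a practical substitute for stochastic resetting. Perturbative and numerical studies of linear and harmonic traps indicate that switching shortens the mean first passage time (MFPT) to a target once the stiffness $k$ exceeds a critical value $k_c$. Here we prove that this transition occurs for every symmetric single-well potential and every domain in which a weak static trap is useful, with no restriction on the rates. If rare interruptions of the trap do not help, then no pair of rates does. The critical stiffness is unique and the transition is continuous: the optimal fraction of "off" time is of order $k-k_c$, and the time saved is of order $(k-k_c)^2$. Two types of critical point occur. For linear and harmonic traps, $k_c$ lies strictly below the best static stiffness and the optimal rates near the transition are finite. For $v(x)=k|x-1|^n/n$ with large $n$ on the half-line, the two stiffnesses coincide and the optimum requires infinitely fast switching. We also solve the harmonic case exactly for arbitrary rates.

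## 1. Introduction

A Brownian particle on a half-line needs an infinite mean time to reach a target. If it is returned to its starting point at a constant rate, this time becomes finite and has a minimum at a particular rate [1,2]. Experiments with optical tweezers have confirmed the effect [3,4], but a real particle must be carried back by a force, and this takes time.

One way to model the return is to keep a trap on until the particle reaches its centre (see [5] for recent work). This requires tracking the particle. A simpler protocol switches the trap on at rate $r_0$ and off at rate $r_1$, wherever the particle is. Its first passage properties are harder to obtain, because the process does not renew at the switching times. For equal rates, the MFPT has been simulated in harmonic traps [6] and calculated to leading exponential order for rapid switching [7].

Mercado-Vásquez, Boyer, Majumdar and Schehr solved the V-shaped trap on the half-line and discovered a transition in the optimal rates [8]. Mercado-Vásquez, Boyer and Majumdar then considered a general trap of stiffness $k$, with a reflecting wall at distance $c$ from the target [9]. For a particle starting at the bottom of an active trap, they expanded the MFPT $\tau$ as

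$$\tau=T(k)+\frac{r_1}{r_0}\,D(k,r_0)+O(r_1^2).\tag{1}$$

Here $T$ is the Kramers time of the static trap, and $D$ is the *dispersion relation*, written $t_1^{(1)}$ in [9]. When $c$ exceeds a value $c_0$, the time $T$ is minimal at a stiffness $k_{OU}>0$ [10]. Numerical evaluation for harmonic and V-shaped traps showed that $D$ first turns negative slightly below $k_{OU}$. A continuous transition, with an optimum at a non-zero pair of rates, was proposed for all potentials $k|x-1|^n/n$.

That argument is local. It assumes that $D$ vanishes linearly in $k$ and that the next coefficient in (1) is positive. It also cannot exclude a better minimum at large $r_1$, which was examined only numerically. This is a real concern, since a competing minimum makes the transition discontinuous when the trap is initially off [8].

In this paper we treat all rates and all symmetric single-well potentials, as defined in Section 2. Let $\tau^*(k)$ be the infimum of $\tau$ over the rates and let $q=r_1/(r_0+r_1)$. We write $a\asymp b$ if $a/b$ stays between two positive constants. For every $c_0<c\le\infty$ we prove the following.

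1. If $D(k,r_0+r_1)\ge0$, then $\tau>T$, however large $r_1>0$ is.
2. There is a unique $k_c\in(0,k_{OU}]$ such that every protocol with $r_1>0$ is slower than the static trap for $k\le k_c$, while $\tau^*<T$ for all $k>k_c$.
3. As $k\downarrow k_c$, one has $T-\tau^*\asymp(k-k_c)^2$. Every protocol achieving at least half of this gain has $q\asymp k-k_c$.
4. For harmonic and V-shaped traps, $k_c<k_{OU}$. Just above $k_c$ the optimum is attained at finite rates, with $r_1^*\asymp k-k_c$.

The last property is not universal. For $c=\infty$ and $n$ large, we show that $k_c=k_{OU}$ and that, just above $k_c$, no finite rates attain the optimum.

Section 2 defines the model and derives two exact identities that replace (1). Section 3 proves statements 1–3. Section 4 treats power-law potentials and includes the exact solution of the harmonic trap. Section 5 discusses the results, and two appendices contain technical estimates.

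## 2. Mean first passage time

In the dimensionless units of [9], the target is at $x=0$, the trap is centred at $x=1$, and the reflecting wall is at $c\in(1,\infty]$. The position obeys

$$\frac{dx}{dt}=-\sigma(t)\,v'(x)+\sqrt2\,\eta(t),\qquad v(x)=kV(|x-1|),\tag{2}$$

where $\eta$ is a unit white noise. The state $\sigma$ jumps from 0 to 1 at rate $r_0>0$, and back at rate $r_1\ge0$.

The shape $V$ is continuous with $V(0)=0$, and has a continuous positive derivative on $(0,\infty)$. It need not be convex. When $c=\infty$ we also require $V(y)=y^n/n$ at large $y$, for some $n>0$. Appendix A shows that the MFPTs then grow at most polynomially and that boundary terms at infinity vanish.

Let $t_\sigma(x)$ be the MFPT from position $x$ and state $\sigma$, and set $S=t_0-t_1$. The backward equations are [9,11]

$$t_1''-v't_1'+r_1S=-1,\qquad t_0''-r_0S=-1,\qquad t_\sigma(0)=t_\sigma'(c)=0.\tag{3}$$

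We study $\tau=t_1(1)$ as a function of

$$\gamma=r_0+r_1,\qquad q=r_1/\gamma\in[0,1).$$

Integrals without limits run over $(0,c)$, and $\theta$ denotes the indicator of $x<1$. Define

$$\mathcal KF(x)=e^{v(x)}\int_x^ce^{-v}F,\qquad \phi=\mathcal K1,\qquad g=v'\phi,\qquad h(x)=e^{-v(x)}\int_0^{\min(x,1)}e^{v}.\tag{4}$$

Differentiation and an exchange of integrals give

$$\phi'=v'\phi-1,\qquad h'=\theta-v'h,\qquad \int_0^1\mathcal KF=\int hF.\tag{5}$$

In particular $T=\int_0^1\phi=\int h$.

Let $\mathcal MF$ be the solution of $\gamma y-y''=\gamma F$ with $y(0)=y'(c)=0$. With $\rho=\sqrt\gamma$, the kernel of $\mathcal M$ is

$$M(x,z)=\frac{\rho\sinh(\rho\min(x,z))\cosh(\rho[c-\max(x,z)])}{\cosh\rho c}\le\rho e^{-\rho|x-z|}.\tag{6}$$

It is positive and symmetric, and $\mathcal M1\le1$. As $\gamma\to\infty$, $\mathcal M$ tends to the identity, which we take as its value at $\gamma=\infty$. We set

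$$H=\mathcal Mh,\qquad \Sigma=\mathcal Mg,\qquad D(k,\gamma)=\int Hg=\int h\Sigma.\tag{7}$$

Integrating the first equation in (3), and subtracting it from the second, we obtain

$$t_1'=\phi+r_1\mathcal KS,\qquad \gamma S-S''=v't_1'.\tag{8}$$

The first relation gives $\tau-T=r_1\int hS$. The second gives $\gamma\int hS=\int Hv't_1'$. Together they yield our first identity,

$$\tau-T=q\Delta,\qquad \Delta\equiv\gamma\int hS=D+r_1\int Hv'\mathcal KS.\tag{9}$$

At $q=0$ we have $\gamma S=\Sigma$ and $\Delta=D$. Hence (7) is the dispersion relation of (1).

The second identity comes from the forward equations. Let $P_\sigma(x)\,dx$ be the mean time spent in $dx$ and in state $\sigma$ before absorption. With $P=P_0+P_1$ we have $\int P=\tau$. The "off" density obeys $P_0''-r_0P_0+r_1P_1=0$, and the integrated current towards the target is $P'+v'P_1=\theta$. Therefore

$$P_0=q\mathcal MP,\qquad P=h+e^{-v}\int_0^xe^{v}v'P_0.\tag{10}$$

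It follows that $\int PF=\int hF+\int P_0v'\mathcal KF$. Taking first $F=1$ and then $F=\Sigma$,

$$\tau-T=\int P_0\,g=q\int P\Sigma=qD+q\int P_0\,v'\mathcal K\Sigma.\tag{11}$$

The current equation also gives $P'\ge1$ on $(0,1)$ and $-v'P\le P'\le0$ on $(1,c)$. With (10), this implies bounds that do not depend on the rates:

$$(1-\theta)e^{-v}\le P\le P(1)\le h(1).\tag{12}$$

Finally, $T(k)=\int_0^1dy\int_y^cdz\,e^{v(y)-v(z)}$ is strictly convex in $k$ and diverges as $k\to\infty$. Differentiating it and writing $v(z)-v(y)=\int_y^zv'$, we find

$$D(k,\infty)=\int hg=-kT'(k).\tag{13}$$

The slope $T'(0)$ is a concave function of $c$ that tends to $-\infty$. It is positive for $c\le2$. Indeed, at $k=0$ the weight $h\phi$ equals $(1-u)(c-1+u)$ at $x=1-u$, which then exceeds its value $c-1-u$ at $x=1+u$. Thus $T'(0)<0$ exactly when $c>c_0$, for some $c_0>2$.

For $c\le c_0$, (13) is negative at every $k>0$. Some protocol then always beats the static trap, and there is no transition. From now on $c>c_0$, so that $T$ has a unique minimiser $k_{OU}>0$.

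## 3. Non-perturbative method for a general potential

The remainders in (9) and (11) have the same form, and their integrands change sign. We determine their sign by pairing each point $1-u$ with its mirror image $1+u$. The preliminary counting of sign changes is in the spirit of total positivity [12].

### 3.1. Sign changes of $S$

The statements of this subsection hold for all finite $\gamma$ and all $q\in[0,1)$.

First, $t_1'\ge0$. To see this, drive two particles with the same $\sigma(t)$ and merge them when they meet. The one that started further from the target cannot be absorbed first.

Second, $S$ vanishes on no interval. Otherwise (8) would give $t_1'=0$ there, contradicting (3).

Third, there is a point $z\in[0,c]$ such that

$$S\le0\ \text{ on }(0,z),\qquad S\ge0\ \text{ on }(z,c).\tag{14}$$

Suppose instead that a maximal interval on which $S>0$ precedes one on which $S<0$. The first interval has $S=0$ at both ends. It cannot lie in $(0,1)$, where (8) would make $S$ convex on it. The second interval therefore lies in $(1,c)$, and on it $S''\le\gamma S<0$. Starting from zero, $S$ then decreases with a strictly negative slope all the way to the wall. This contradicts $S'(c)=0$. If $c=\infty$, it forces exponential growth, which is also excluded.

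Fourth, we need the same property for the even part of $S$. Write $\bar F(u)=[F(1+u)+F(1-u)]/2$ for $0\le u\le1$, and put $y=-\bar t_1'$ and $f=v'(1+u)\ge0$. By the symmetry of $v$, (3) gives

$$\bar t_0''=-1+r_0\bar S,\qquad \bar S''=\gamma\bar S+fy,\qquad y'=fy+1+r_1\bar S,\tag{15}$$

with $\bar t_0'=\bar S'=y=0$ at $u=0$.

If $\bar S$ takes positive values, let $u_0$ be the infimum of the set where it does. Then $\bar S(u_0)\ge0$ and $\bar S'(u_0)\ge0$. The first equation in (15) gives $\bar t_0'(u_0)\le0$, so $y(u_0)=\bar S'(u_0)-\bar t_0'(u_0)\ge0$. The other two equations form a linear system for $(\bar S,\bar S',y)$ with non-negative coefficients and source. All three quantities therefore stay non-negative beyond $u_0$:

$$\bar S\le0\ \text{ on }(0,u_0),\qquad \bar S\ge0\ \text{ and }\ \bar S'\ge0\ \text{ on }(u_0,1).\tag{16}$$

If $\bar S$ is never positive, (16) holds with $u_0=1$.

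### 3.2. A reflection inequality

Call a function $F$ *admissible* if

$$\int_x^ce^{-v}F\ge0\quad(1\le x<c),\qquad \int_{1-u}^{1+u}e^{-v}F\le0\quad(0<u\le1).\tag{17}$$

Call a positive function $W$ *right-heavy* if $W(1+u)\ge W(1-u)$ for $0<u<1$.

For admissible $F$, the function $\omega=v'\mathcal KF$ is non-negative on $(1,c)$, and

$$\omega(1+u)+\omega(1-u)=-v'(1+u)\,e^{v(1+u)}\int_{1-u}^{1+u}e^{-v}F\ge0 .$$

If $W$ is right-heavy, each mirror pair then contributes a non-negative amount to $\int W\omega$. Hence

$$\int Wv'\mathcal KF\ \ge\ \int_2^cWv'\mathcal KF\ >0.\tag{18}$$

The strict inequality holds whenever $F$ vanishes on no interval, since $\mathcal KF$ then vanishes on none.

**The weights $h$, $H$ and $P_0$ are right-heavy.** For $h$ this follows from (4). For $H$, the difference $Y(u)=H(1+u)-H(1-u)$ satisfies $\gamma Y-Y''\ge0$, with $Y(0)=0$ and $Y(1)=H(2)>0$. The maximum principle gives $Y\ge0$.

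For $P_0$, cut the trajectory into pieces that run from $x=1$ to the first exit from $(0,2)$, separated by returns from 2 to 1. A piece of the first kind has a mirror-symmetric law, whatever its initial $\sigma$. The returns stay to the right of 1.

**The function $g$ is admissible.** It is positive on $(1,c)$, and $g(1+u)+g(1-u)<0$ by (4).

**The function $S$ is admissible under two conditions:**

$$\Delta\le0\ \text{ and }\ \int_1^ce^{-v}S\ge0\quad\Longrightarrow\quad S\text{ is admissible}.\tag{19}$$

By (14), $\int_x^ce^{-v}S$ first increases with $x$ and then decreases to zero. This gives the first condition in (17). Next, $\mu=e^{-v}/h$ is non-increasing, and $z>0$ because $\Delta\le0$. Using (14) again,

$$\int e^{-v}S=\int\mu\,hS\le\mu(z)\int hS\le0 .$$

Subtracting $\int_2^ce^{-v}S\ge0$ shows that $J(u)=\int_{1-u}^{1+u}e^{-v}S$ satisfies $J(1)\le0$. By (16), $J$ first decreases from $J(0)=0$ and then increases. So $J\le0$ throughout, which proves (19).

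The second hypothesis in (19) is automatic when $\Delta$ vanishes:

$$\Delta=0\quad\Longrightarrow\quad\int_1^ce^{-v}S>0.\tag{20}$$

This is immediate if $z\le1$. If $z>1$, then $\int_0^1hS<0$, so $\int_1^chS>0$, and $h$ is proportional to $e^{-v}$ on $(1,c)$.

### 3.3. The dispersion relation as a global criterion

Fix $k$ and a finite $\gamma$ with $D\ge0$. Suppose that $\Delta(q)\le0$ for some $q>0$, and let $q_*$ be the infimum of such $q$. Since $\Delta$ is continuous and $\Delta(0)=D\ge0$, we have $\Delta(q_*)=0$.

By (20) and continuity, both hypotheses of (19) hold at some $q>0$ equal or close to $q_*$. There $S$ is admissible, and (9) and (18) give $\Delta>D\ge0$. This is a contradiction, so

$$\boxed{\,D(k,r_0+r_1)\ge0\quad\Longrightarrow\quad\tau>T\qquad(r_0,r_1>0).\,}\tag{21}$$

This is statement 1. Conversely, $D<0$ gives $\tau<T$ at small $q$. The static trap is therefore the global optimum if and only if $D(k,\gamma)\ge0$ for every $\gamma$.

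### 3.4. Uniqueness of the critical stiffness

Differentiating (5) with respect to $k$ gives $k\partial_k\phi=-\mathcal Kg$ and $k\partial_kh=-e^{-v}\int_0^xe^vv'h$. Since $\mathcal M$ does not depend on $k$,

$$k\,\partial_kD=D-\int hv'\mathcal K\Sigma-\int Hv'\mathcal Kg.\tag{22}$$

At a zero of $D$, the function $\Sigma$ is admissible. For finite $\gamma$ this follows from (19) and (20) at $q=0$, and for $\gamma=\infty$ from $\Sigma=g$. By (18), both integrals in (22) are then positive:

$$D(k,\gamma)=0\quad\Longrightarrow\quad\partial_kD(k,\gamma)<0.\tag{23}$$

For each $\gamma\in(0,\infty]$, the dispersion relation thus vanishes at most once in $k$, and is negative afterwards.

Choose $k_1>k_{OU}$ with $T(k_1)<T(0)$. Appendix A provides $k_0,\gamma_0>0$ such that $D>0$ for all $\gamma$ when $0<k\le k_0$, and for $\gamma\le\gamma_0$ when $k_0\le k\le k_1$.

It remains to consider the compact rectangle $[k_0,k_1]\times[\gamma_0,\infty]$. Both $D$ and $\partial_kD$ are continuous on it. At $\gamma=\infty$ this holds because $\mathcal Mh$ and $\mathcal M\partial_kh$ converge uniformly and in $L^1$, while $g$ and $\partial_kg$ are integrable on $(0,2)$ and bounded beyond.

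Define

$$d(k)=\min_{\gamma_0\le\gamma\le\infty}D(k,\gamma).$$

We have $d(k_0)>0$, and $d(k_{OU})\le0$ by (13). Let $k_c\le k_{OU}$ be the first zero of $d$. Let $\Gamma$ be the non-empty compact set of *critical rates*, those at which $D(k_c,\gamma)=0$.

For $k\le k_c$, (21) applies to every protocol. For $k>k_c$, (23) gives $D(k,\gamma)<0$ on $\Gamma$, and hence at some finite $\gamma$. This proves statement 2. Moreover, (23) and the boundedness of $\partial_kD$ give

$$-d(k)\asymp k-k_c\qquad(k\downarrow k_c).\tag{24}$$

### 3.5. Critical behaviour

Call a protocol *useful* if $\tau<T$. By (21), a useful protocol has $D(k,\gamma)<0$. As $k\downarrow k_c$, its total rate $\gamma$ must therefore approach $\Gamma$.

On $\{k_c\}\times\Gamma$ we have $\int_1^ce^{-v}\Sigma>0$, and this persists nearby. By (19) at $q=0$, the function $\Sigma$ is then admissible for every useful protocol. Equations (18), (10) and (12) give

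$$\int P_0v'\mathcal K\Sigma\ \ge\ q\int_2^{\min(c,3)}\mathcal M\big[(1-\theta)e^{-v}\big]\,v'\mathcal K\Sigma\ \ge\ a_1q .$$

Here $a_1>0$, because the middle integral is independent of $q$, continuous in $(k,\gamma)$, and positive on $\{k_c\}\times\Gamma$.

For an upper bound, note that $g$ and $v'\mathcal K\Sigma$ are integrable on $(0,2)$ and bounded on $(2,c)$, uniformly on the rectangle. Also $P_0\le qh(1)$ and $\int P_0\le q\tau$. The first form of (11) then gives $\tau\le T+Cq(1+\tau)$, so $\tau$ is bounded for small $q$. Consequently $\int P_0v'\mathcal K\Sigma\le a_2q$ for small $q$. Inserting both bounds into (11),

$$qD+a_1q^2\ \le\ \tau-T\ \le\ qD+a_2q^2.\tag{25}$$

Near $k_c$, the left inequality holds for all useful protocols. The right one holds for all small $q$ and all $\gamma\ge\gamma_0$.

The left inequality forces $q<|d|/a_1$ for every useful protocol. Minimising both sides of (25) gives

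$$\frac{d^2}{4a_2}\le T-\tau^*\le\frac{d^2}{4a_1}.\tag{26}$$

A protocol that gains at least half of $T-\tau^*$ must also have $q|d|\ge d^2/(8a_2)$. Together with (24), these bounds prove statement 3.

By (13), $\Gamma$ contains $\gamma=\infty$ exactly when $k_c=k_{OU}$. If $k_c<k_{OU}$, the useful rates are bounded near the transition, so the optimum is attained. In that case

$$r_1^*=q^*\gamma^*\asymp k-k_c,\tag{27}$$

and $r_0^*$ approaches the set $\Gamma$ of finite, positive critical rates.

## 4. Application to potentials of the form $v(x)=k|x-1|^n/n$

The results of Section 3 hold for all $n>0$. To decide whether $k_c<k_{OU}$, we examine fast switching for $n\ge1$. Using $\gamma(\Sigma-g)=\Sigma''$ and integrating by parts,

$$\gamma\,[D(k,\gamma)-D(k,\infty)]=\int h''\Sigma-h'(c)\Sigma(c).\tag{28}$$

As $\gamma\to\infty$, $\Sigma$ tends boundedly to $g$. The wall term vanishes because $g(c)=0$. The delta function of $h''$ at $x=1$ does not contribute, because $\Sigma(1)\to0$. Elsewhere $h''=(v'^2-v'')h-v'\theta$.

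We integrate the $v''$ term by parts, using $(h\phi)'=\theta\phi-h$. The limit of (28) is then

$$B=\int v'^3h\phi-\frac{I_h+I_\phi}{2},\qquad I_h=\int v'^2h,\qquad I_\phi=\int_0^1v'^2\phi.\tag{29}$$

If $B<0$ at $k=k_{OU}$, then $D(k_{OU},\gamma)<0$ at large finite $\gamma$, and so $k_c<k_{OU}$.

### 4.1. Harmonic potentials

Let $n=2$. Substituting $v'h=\theta-h'$ and $v'\phi=\phi'+1$, and integrating by parts, we get

$$I_h=k\left[T-\tfrac12-(c-1)h(c)\right],\qquad I_\phi=k\left[\phi(0)-T-\tfrac12\right].$$

In the same way,

$$\int v'^3h\phi=\frac1{4k}\int v'^4(h-\theta\phi)=\frac14\left[3I_h+3I_\phi-k^2\phi(0)-k^2(c-1)^3h(c)\right].$$

Since $\int hg=\int v\,(h-\theta\phi)=(I_h-I_\phi)/2k$, we have $I_h=I_\phi$ at $k_{OU}$. There,

$$\frac{4B}{k}=(2-k)\phi(0)-(2T+1)-k(c-1)^3h(c).\tag{30}$$

Put $Z=\int e^{-v}$. Then $(2-k)\phi(0)=(2-k)e^{k/2}Z<2Z$. Also $\phi(x)\ge Z-x$ on $(0,1)$, so $2T+1\ge2Z$. Hence $B<0$ for every $c>c_0$, which proves statement 4 for the harmonic trap. This agrees with the values $k_c\approx1.498$ and $k_{OU}\approx1.516$ reported in [9] for $c=3$.

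The harmonic case can also be solved exactly for all $r_0,r_1>0$, by Laplace's integral method. Define, for real $s$,

$$w(s)=e^{-s^2/2k}\left|1-\frac{s^2}{r_0}\right|^{r_1/2k},\qquad\text{so that}\qquad kw'=-s\,\frac{\gamma-s^2}{r_0-s^2}\,w.\tag{31}$$

For $s^2<r_0$, $1/w$ is proportional to the generating function of the stationary "on" density found in [6,9]. Let $A(s)$ be constant on each of the four intervals separated by $-\sqrt{r_0}$, $0$ and $\sqrt{r_0}$. We try

$$t_1'(x)=\int_{-\infty}^{\infty}Aw\,e^{s(1-x)}ds,\qquad S(x)=\frac1{r_0}-\int_{-\infty}^{\infty}Aw\,\frac{s\,e^{s(1-x)}}{r_0-s^2}\,ds.\tag{32}$$

The singularities at $\pm\sqrt{r_0}$ are integrable. The second equation in (3), written as $S''-r_0S=-1-t_1''$, holds identically. For the first, (31) gives

$$t_1''-k(x-1)t_1'+r_1S+1=\frac{\gamma}{r_0}+k\int_{-\infty}^\infty A\,\partial_s\big[we^{s(1-x)}\big]ds=\frac\gamma{r_0}-k\,[A(0^+)-A(0^-)],$$

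because $w$ vanishes at $\pm\sqrt{r_0}$ and decays as a Gaussian. The four values of $A$ are thus fixed by four linear conditions:

$$A(0^+)-A(0^-)=\frac{\gamma}{kr_0},\qquad S(0)=0,\qquad t_1'(c)=0,\qquad S'(c)=0.\tag{33}$$

This system is non-singular. A null vector would give a solution of (3) without its source terms. Such a solution vanishes, and uniqueness of the Laplace transform then forces $A=0$. The MFPT is

$$\tau=\int_{-\infty}^\infty A(s)\,w(s)\,\frac{e^s-1}{s}\,ds .$$

On the half-line, the two wall conditions are replaced by $A=0$ for $s<0$, which keeps $t_1'$ and $S$ bounded. The result is

$$\boxed{\ \tau=\frac1{kr_0}\left[\gamma E_<+(\gamma N_<-k)\frac{E_>}{N_>}\right],\ }\tag{34}$$

where

$$E=\int w(s)\,\frac{e^s-1}{s}\,ds,\qquad N=\int w(s)\,\frac{s\,e^s}{|r_0-s^2|}\,ds,$$

and the subscripts $<$ and $>$ denote the ranges $(0,\sqrt{r_0})$ and $(\sqrt{r_0},\infty)$.

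As a check, let $k\to\infty$ at fixed rates. Then $N_</k\to e^{\sqrt{r_0}}/r_1$ and $E_>/N_>\to1$, so $\tau\to(e^{\sqrt{r_0}}-1)/r_0+e^{\sqrt{r_0}}/r_1$. This is the MFPT for resetting with refractory periods [13], including an initial one.

### 4.2. V-shaped potential

For $n=1$ we have $v'^2=k^2$, and (29) reduces to $B=k^2\int hg-k^2T$. At $k_{OU}$ this equals $-k^2T<0$, which completes statement 4. On the half-line, the values reported in [8] are $k_c=1.2287\ldots$ and $k_{OU}=1.2446\ldots$.

### 4.3. Steep potentials

Now let $c=\infty$. Appendix B shows that, for all sufficiently large $n$,

$$D(k_{OU},\gamma)>0\ \text{ for every finite }\gamma,\qquad B>0\ \text{ at }k_{OU}.\tag{35}$$

It follows that $k_c=k_{OU}$ and $\Gamma=\{\infty\}$.

To find the optimum above $k_c$, we compare the switching trap with a static one of stiffness $(1-q)k$. Let $\tilde g$ be the function $g$ at that stiffness. The current equation can be written $P'+(1-q)v'P=\theta+v'(P_0-qP)$. Repeating the steps that led to (11) and (28),

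$$\tau-T\big((1-q)k\big)=\frac q{1-q}\int(\mathcal MP-P)\,\tilde g=\frac{q}{(1-q)\gamma}\int P''\,\mathcal M\tilde g.\tag{36}$$

We claim that $\Psi=P-h$ satisfies $\int|\Psi''|=O(q)$, uniformly for $\gamma\ge1$ and $k$ near $k_{OU}$. Use the norms $\|F\|_m=\int(1+x)^m|F|$ with $m\le2n$. By (6) and (10),

$$\|\Psi\|_m\le C\|P_0\|_m\le C'q\|P\|_m .$$

Thus $\|P\|_m$ is bounded for small $q$, and $\|\Psi\|_m$ and $\|P_0\|_m$ are $O(q)$. Next, $P_0'/q$ is $P'$ smoothed with the kernel $\frac\rho2(e^{-\rho|x-z|}+e^{-\rho(x+z)})$. Since $|P'|\le\theta+|v'|P$, we get $\|P_0'\|_n=O(q)$. Differentiating $\Psi'=v'(P_0-\Psi)$ now proves the claim.

The last integral in (36) therefore tends to $B>0$ as $(k,q,\gamma)\to(k_{OU},0,\infty)$. By Section 3.5, all useful protocols approach this point as $k\downarrow k_c$. For $k$ close to $k_c$ they all satisfy $\tau>T((1-q)k)\ge T(k_{OU})$. On the other hand, (36) gives $\tau\to T(k_{OU})$ when $q=1-k_{OU}/k$ and $\gamma\to\infty$. Hence there is an $\varepsilon>0$ such that

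$$\tau^*(k)=T(k_{OU})\qquad\text{for }k_{OU}<k<k_{OU}+\varepsilon,\tag{37}$$

and no finite rates attain this value. In this range, the best that switching can do is to imitate a weaker static trap.

## 5. Discussion

We have proved that the transition found in [8,9] exists, is unique and is continuous for every symmetric single-well potential with $c>c_0$. One reflection inequality, Eq. (18), excludes a competing minimum at large switch-off rate. It also shows that the dispersion relation crosses zero linearly and that the quadratic correction is positive, the two properties assumed in [9].

The nature of the optimal protocol depends on the shape of the trap. Linear and harmonic traps prefer finite rates, as in resonant activation [14]. For steep traps on the half-line, the picture proposed in [9] must be amended, since the optimum near the transition is not attained. An averaged-potential argument predicting $k_c=k_{OU}$ and a flat optimal time was considered in [8] and shown to fail for $n=1$. Equation (37) shows that its prediction is exact near the transition when $n$ is large.

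Some questions remain open. We have not located the exponent $n$ at which the type of transition changes, although the sign of (29) gives a natural candidate. We have not shown that $\Gamma$ is always a single point, so the critical laws are stated as two-sided bounds without amplitudes. Finally, the proof uses the symmetry of the well and a start at its centre with the trap on. The transition is known to be discontinuous for the V-shaped trap initially off [8], and it would be interesting to know whether asymmetry can have the same effect.

## Appendix A. The half-line, slow switching and weak traps

**Growth on the half-line.** For $m\ge2$, apply the generator of $(x,\sigma)$ to $x^m+(1-\sigma)\,m\,v'x^{m-1}/\gamma$. In both states the result is $-(1-q)mk\,x^{m+n-2}[1+o(1)]$ at large $x$. Moreover, from any bounded region the target is reached in unit time with probability bounded below.

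The Foster–Lyapunov argument [15], based on Dynkin's formula, then shows that the mean of $\int x(t)^m\,dt$ up to absorption is finite for every $m$. It is polynomially bounded in the starting point, locally uniformly in the parameters. Hence $P$ has all its moments, and the $t_\sigma$ are the unique polynomially bounded solutions of (3). Uniqueness and the uniform bounds give continuity in the parameters.

**A sufficient condition for $D>0$.** Suppose $\Sigma(1)>0$. By (14) and (16) at $q=0$, we have $\Sigma\ge0$ on $(1,c)$ and $\bar\Sigma\ge\Sigma(1)$. Since $h$ is right-heavy,

$$D\ge2\,\Sigma(1)\int_0^1h>0.\tag{A1}$$

**Weak traps, finite $c$.** As $k\to0$, $h$ tends uniformly to $h_0=\min(x,1)$. Also $g/k$ tends in $L^1$ to $g_0=\mathrm{sgn}(x-1)V'(|x-1|)(c-x)$.

Since $M(1,z)/\gamma\to h_0(z)$ as $\gamma\to0$, the ratio $\Sigma(1)/(k\gamma)$ tends to $\int h_0g_0=-T'(0)>0$ as $k,\gamma\to0$. By (A1), $D>0$ for small $k$ and all $\gamma$ below some $\gamma_1$.

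For $\gamma\in[\gamma_1,\infty]$, the identity $\mathcal Mh_0=h_0-M(\cdot,1)/\gamma$ gives the uniform limit

$$D/k\to-T'(0)-\frac{\mathcal Mg_0(1)}{\gamma},$$

where the last term is absent at $\gamma=\infty$. This limit is positive if $\mathcal Mg_0(1)\le0$. If $\mathcal Mg_0(1)>0$, it is positive by the limit of (A1). It is continuous in $\gamma$, so $D>0$ for all $\gamma$ when $k$ is at most some $k_0$.

**Weak traps, $c=\infty$.** Now $\phi(1)\to\infty$ as $k\to0$, and $g/[k\phi(1)]$ tends in $L^1(0,3)$ to $g_0=\mathrm{sgn}(x-1)V'(|x-1|)$. We drop the positive contribution of $x>3$.

As $k,\gamma\to0$, the lower limit of $\Sigma(1)/[\gamma k\phi(1)]$ is at least $\int_0^3h_0g_0>0$. For $\gamma\ge\gamma_1$, the lower limit of $D/[k\phi(1)]$ is at least $\int_0^3g_0\mathcal Mh_0\ge\int_2^3g_0\mathcal Mh_0$, because $\mathcal Mh_0$ is right-heavy. This is positive uniformly in $\gamma\ge\gamma_1$, and again yields $k_0$.

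**Slow switching.** At $q=0$ we have $\Sigma(1)/\gamma=t_0(1)-T(k)$. The time $t_0(1)$ is at least the mean duration of the initial free phase,

$$\frac1\gamma\left[1-\frac{\cosh\rho(c-1)}{\cosh\rho c}\right].$$

This does not depend on $k$ and tends to $T(0)=c-\frac12$ as $\gamma\to0$, or to infinity if $c=\infty$. On $[k_0,k_1]$ the maximum of $T$ is below $T(0)$. Hence $\Sigma(1)>0$ there for $\gamma$ at most some $\gamma_0$, and (A1) applies.

## Appendix B. The dispersion relation at large $n$

Take $c=\infty$ and write $v=\kappa|x-1|^n$, with $\kappa=k/n$. Below, $a$ and $C$ denote positive constants independent of $n$.

Using $nv=(x-1)v'$ and (5), we find $n\int hg=n\int v(h-\theta\phi)=2T-\phi(0)$. At fixed $\kappa$ and $n\to\infty$, one has $T\to3/2$ and $\phi(0)\to2e^\kappa$. By (13) and the convexity of $T$, the value of $\kappa$ at $k_{OU}$ therefore tends to $\ln(3/2)$. We work at $k=k_{OU}$ from now on.

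For $x>1$, a change of variable in (4) gives

$$g(x)=\int_0^\infty e^{-y}\left(1+\frac y{v(x)}\right)^{1/n-1}dy,\tag{B1}$$

which increases from 0 to 1.

**Rates with $\rho\le\beta_0n$.** We have $h\le e^\kappa x$, $\mathcal Mx=x$, $M(x,z)\le\gamma x$ and $\int h\le C$. Hence $H\le Cx\min(1,\gamma)$. Also $\int_0^1x|g|\le\phi(0)\kappa/(n+1)$.

On the other side of the trap, $g\ge a$ for $x\ge2$, and $h\ge e^{-\kappa}$ on $(1,2)$. The latter gives $\int_2^\infty H\ge e^{-\kappa-2\rho}\int_1^2\sinh\rho z\,dz$. Altogether,

$$D\ge a\min(\rho,1/\rho)-\frac Cn\min(\rho^2,1).$$

For large $n$ this is positive whenever $0<\rho\le\beta_0n$, with $\beta_0=a/2C$.

**Rates with $\rho=\beta n$ and $\beta\ge\beta_0$.** By (28), $\gamma D=\int h''\Sigma$. Two layers of width $1/n$ contribute. In the limiting formulas below, $\kappa=\ln(3/2)$.

- For $x>1$, put $\xi=n(x-2)$ and $\nu=\kappa e^\xi$. Then $h''/n^2\to\partial_\xi^2e^{-\nu}$, and $g\to G(\xi)=\int_0^\infty e^{-y}\nu/(\nu+y)\,dy$.
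- For $x<1$, put $\xi=nx$ and $\nu=\kappa e^{-\xi}$. Then $h''/n\to\psi''$, where $\psi=e^{-\nu}\int_0^\xi e^{\nu}d\xi'$, and $g/n\to-2\nu e^\nu$.

The limits of $h''$ hold in $L^1(d\xi)$, since the scaled functions are dominated by $Ce^{-a|\xi|}$. The limits of $g$ are uniform, by monotonicity.

The cross terms are $o(n)$. Indeed, the smoothed right part of $g$ is bounded by 1, and $h''$ has mass $O(1)$ on $(0,1]$. By (6), the smoothed left part of $g$ is $o(1)$ on $[1,\infty)$, where $h''$ has mass $O(n)$. In the right layer, the kernel equals $\frac\beta2e^{-\beta|\xi-\xi'|}$ up to a term of mass at most $e^{-2\rho}$.

Since $\mathcal M$ does not increase the supremum norm, we obtain

$$\frac{\gamma D}{n}\to R_+(\beta)-R_-(\beta)\qquad\text{uniformly for }\beta\ge\beta_0,\tag{B2}$$

where $R_+$ and $-R_-$ are the contributions of the right and left layers.

**Right layer.** With $\lambda=e^\zeta$, direct integration gives

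$$\Phi(\zeta)\equiv\int_{-\infty}^\infty e^{-\nu(\xi)}G(\xi+\zeta)\,d\xi=\int_0^\infty\frac{\lambda\,dt}{(1+t)(1+\lambda t)}=\frac\zeta2+\frac\zeta2\coth\frac\zeta2 .$$

Therefore

$$R_+=\int_0^\infty\beta e^{-\beta\zeta}\,\Phi''(\zeta)\,d\zeta,\qquad \Phi''=\frac{y\cosh y-\sinh y}{2\sinh^3y},\qquad y=\frac\zeta2 .$$

We have $3(y\cosh y-\sinh y)\ge e^{-2y}\sinh^3y$. Both sides vanish at $y=0$, the left side has derivative $3y\sinh y$, and the derivative of the right side is at most $\frac34(1-e^{-4y})\sinh y\le3y\sinh y$. Thus $\Phi''\ge e^{-\zeta}/6$, and

$$R_+\ge\frac16\,\frac\beta{\beta+1}.\tag{B3}$$

**Left layer.** Let $\Lambda(s)$ be the Laplace transform of $\psi''$. From $\psi'=1+\nu\psi$, the transform of $\psi$ obeys $s\hat\psi(s)=1/s+\kappa\hat\psi(s+1)$. Iterating,

$$\Lambda(s)=s^2\hat\psi(s)-1=\sum_{i\ge1}\frac{\kappa^i\,s}{(s+i)\prod_{l=1}^i(s+l)}.\tag{B4}$$

The $i$-th term is at most $\kappa^i/(4\,i!)$, so $\Lambda\le(e^\kappa-1)/4=1/8$.

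The function $s\Lambda(s)$ is increasing. Its first term has derivative $2\kappa s/(s+1)^3$. For $i\ge2$, its $i$-th term is at most $\kappa^is^2/[(s+1)^3(i-1)!]$ and has logarithmic derivative at least $-(i-1)/(s+1)$. Summing,

$$(s\Lambda)'\ge\frac{s}{(s+1)^3}\,(2\kappa-\kappa^2e^\kappa)>0 .$$

Now expand $\nu e^\nu=\sum_{j\ge1}\kappa^je^{-j\xi}/(j-1)!$. In this layer $\mathcal M$ maps $e^{-j\xi}$ to $\beta^2(e^{-j\xi}-e^{-\beta\xi})/(\beta^2-j^2)$, understood as a limit if $\beta=j$. Integrating against $\psi''$ and rearranging,

$$R_-=2\sum_{j\ge1}\frac{\kappa^j}{(j-1)!}\,\frac{\beta}{\beta+j}\left[\Lambda(j)-\frac{\beta\Lambda(\beta)-j\Lambda(j)}{\beta-j}\right]\le\frac{\kappa e^\kappa}4\,\frac\beta{\beta+1}.\tag{B5}$$

Combining (B3) and (B5),

$$R_+-R_-\ \ge\ \left(\frac16-\frac38\ln\frac32\right)\frac{\beta}{\beta+1}\ >\ 0.014\,\frac{\beta_0}{\beta_0+1}.$$

By (B2), for large $n$ the product $\gamma D$ is bounded below by a positive constant for all $\rho\ge\beta_0n$. Its limit $B$ is therefore positive too. With the estimate for $\rho\le\beta_0n$, this proves (35).
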